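# Provable performance bounds for quantum approximate optimization on almost all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the quantum approximate optimization algorithm (QAOA) have mapped its MaxCut performance on all connected graphs with up to nine vertices and depths up to three. Here we prove performance bounds for the same ensemble as the number of vertices $n$ grows. Almost all of these graphs are dense, and a random cut already has approximation ratio $1-\Theta(n^{-1/2})$. We show that standard QAOA on almost all graphs reproduces the performance of any fixed QAOA circuit for the Sherrington–Kirkpatrick (SK) model, with arbitrarily small loss and a constant factor in depth. Combined with a recent optimality theorem for that model, this gives ratio at least $1-\varepsilon/\sqrt n$ for any $\varepsilon>0$, at a depth independent of $n$ and with angles independent of the graph. We also show that, on almost all graphs, optimized QAOA returns a maximum cut with probability exactly one at depth $O(n\log^2 n)$.

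## I. Introduction

QAOA alternates a cost unitary with a mixing unitary to prepare approximate solutions of combinatorial problems [1]. Lotshaw *et al.* [2] benchmarked it on MaxCut for every connected non-isomorphic graph with $n\le9$ at depths $p\le3$. They found that the approximation ratios form narrowing distributions, which mostly exceed the Goemans–Williamson bound $0.878$ [3]. They also found that one set of median angles serves most graphs, and that the probability of a maximum cut decays exponentially with $n$. Whether such trends predict performance at larger $n$ and $p$ was left open.

Rigorous results at large $n$ have concerned other ensembles. Farhi *et al.* derived the fixed-depth performance on the SK model [4]. Later work related it to large-girth regular graphs [5] and sparse random graphs [6,7]. A recent preprint from OpenAI proves that this performance tends to the optimum with increasing depth, and deduces the same for random regular graphs when size tends to infinity before degree [8].

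These results do not cover the ensemble of Ref. [2], whose typical member has about $n^2/4$ edges. The cost function of such a graph is an SK energy plus a uniform antiferromagnetic coupling, and the norm of the latter is larger by a factor of order $\sqrt n$. We show that this coupling changes the leading performance already at depth one.

Less is known about exact solutions. QAOA converges on each instance as $p\to\infty$ [1]. Mao *et al.* showed that its dynamical Lie algebra equals that of multi-angle QAOA for almost all graphs [9]. Neither result gives a polynomial bound on depth. Simulations of small SK instances suggest that depth about $n^{1.3}$ gives constant success probability [10].

Here we treat both performance measures on almost all graphs, using only the standard cost, mixer and initial state. We construct constant-depth circuits that cancel the uniform coupling, and we prove that the SK dynamics tolerates the remainder. We also construct circuits of nearly linear depth that prepare a maximum cut exactly. To our knowledge, neither bound was previously known.

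Several ingredients come from earlier work. The action of the cost unitary at angle $\pi$ appears as a symmetry in Refs. [2,11]. Recursive splitting of vertices by degree parity is due to Mao *et al.* [9], who use it in the Lie algebra; we give exact gate sequences and count their depth. Our cancellation is a geometric phase gate in the spirit of Ref. [12]. Helper spins and commutators are also used, on trees, in Ref. [8]. Appendix C builds on the path sum of Ref. [4].

Section II fixes notation and states the results we cite. Section III constructs the circuits, Sec. IV presents the bounds, and Sec. V concludes. Detailed proofs are in the Appendix.

## II. Quantum approximate optimization algorithm

### A. MaxCut and performance measures

Let $G=(V,E)$ have $n$ vertices, $m$ edges and adjacency matrix $A$. A cut $z\in\{\pm1\}^V$ has value $C(z)=\sum_{jk\in E}(1-z_jz_k)/2$, with maximum $C_{\max}$. The depth-$p$ state is
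$$
\prod_{t=1}^{p}e^{-i\beta_tB}e^{-i\gamma_tC}\,|+\rangle^{\otimes n},\qquad B=\sum_jX_j, \tag{1}
$$
with later layers on the left. The performance measures are the approximation ratio $r=\langle C\rangle/C_{\max}$ and the probability $P(C_{\max})$ of measuring a maximum cut.

A property holds for *almost all graphs* if it holds for a fraction $1-o(1)$ of the connected non-isomorphic graphs on $n$ vertices. There are $(1+o(1))2^{\binom n2}/n!$ isomorphism classes of graphs [13], and each contains at most $n!$ labelled graphs. It therefore suffices to prove the property with probability $1-o(1)$ for a uniformly random labelled graph, which is connected with probability $1-o(1)$. We use this model throughout.

The couplings $J_{jk}=2A_{jk}-1$, for $j<k$, are then independent uniform signs. We regard $J$ as a symmetric matrix with zero diagonal and put
$$
M=\sum_jz_j,\qquad H_V=\frac1{\sqrt n}\sum_{j<k}J_{jk}z_jz_k .
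$$
The normalized surplus of a cut over a random cut is
$$
s(z)=\frac{4\,[C(z)-m/2]}{n^{3/2}}=-\frac{H_V}{n}-\frac{M^2-n}{2n^{3/2}}. \tag{2}
$$
For almost all graphs its maximum $s_{\max}$ is bounded, by Eq. (5) below. Hence $C_{\max}=(1+o(1))n^2/8$ and
$$
1-r=(2+o(1))\,\frac{s_{\max}-\langle s\rangle}{\sqrt n}. \tag{3}
$$
Even a random cut thus exceeds the ratio $0.878$ at large $n$. The informative quantity is the coefficient of $n^{-1/2}$.

### B. The Sherrington–Kirkpatrick model

The SK energy of $N$ spins is $H=N^{-1/2}\sum_{j<k}J_{jk}Z_jZ_k$. We use three known results.

First, take standard Gaussian couplings and replace $C$ by $H$ in Eq. (1). For fixed angles there is a number $v=v_p(\boldsymbol\gamma,\boldsymbol\beta)$ such that [4]
$$
\mathbb E\langle H/N\rangle\to-v,\qquad \mathbb E\langle (H/N)^2\rangle\to v^2 . \tag{4}
$$

Second, $\max_z(-H/N)$ converges in probability to the Parisi constant $P_*=0.7631\ldots$, for Gaussian or sign couplings [14,15]. With Eq. (2) this gives
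$$
s_{\max}\le P_*+o(1). \tag{5}
$$

Third, the main theorem of Ref. [8] states that
$$
\sup_{p,\boldsymbol\gamma,\boldsymbol\beta}v_p(\boldsymbol\gamma,\boldsymbol\beta)=P_* . \tag{6}
$$
That paper maximizes $H$, and replacing $\boldsymbol\gamma$ by $-\boldsymbol\gamma$ converts between the conventions. Theorems 1 and 3 below do not use Eq. (6).

## III. Construction of QAOA circuits

We ignore global phases. The *length* of a product of cost and mixing unitaries is its number of cost unitaries. A product of length $p$ applied to $|+\rangle^{\otimes n}$ is a depth-$p$ QAOA state.

### A. Addressing vertices by degree parity

Write $D(\theta)=\exp(-i\theta\sum_{jk\in E}Z_jZ_k)$, which is the cost unitary at $\gamma=-2\theta$. For $T\subseteq V$, let $D_T(\theta)$ keep only the edges inside $T$. Let $D^{\rm cut}_T(\theta)$ keep only the edges between $T$ and $V\setminus T$. Also write
$$
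R_T(\beta)=e^{-i\beta\sum_{j\in T}X_j},\qquad X_T=R_T(\pi/2),\qquad Z_T=\prod_{j\in T}Z_j .
$$
Conjugation by $X_T$ reverses the sign of the edges that leave $T$. This gives the echo identities
$$
\begin{aligned}
D^{\rm in}_T(\theta)&:=D_T(\theta)D_{V\setminus T}(\theta)=X_TD(\theta/2)X_TD(\theta/2),\\
D^{\rm cut}_T(\theta)&=X_TD(-\theta/2)X_TD(\theta/2).
\end{aligned} \tag{7}
$$

Split $T$ into the vertices $T^{\rm o}$ of odd degree and $T^{\rm e}$ of even degree in the induced graph $G[T]$. Starting from $V$ and splitting every class repeatedly gives $2^i$ *classes of level $i$*. Each is labelled by a sequence of odd and even choices.

**Lemma 1.** For a class $T$ of level $i\ge1$, the rotation $R_T(\beta)$ equals a product of length at most $4^i-2$. Its angles depend only on $\beta$ and the label of $T$.

*Proof.* Since $e^{-i\pi Z_jZ_k/2}=-iZ_jZ_k$, we have $D_T^{\rm in}(\pi/2)=Z_F$ for a set $F$ with $F\cap T=T^{\rm o}$. Conjugation by $Z_F$ reverses $X_j$ exactly when $j\in F$. Therefore
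$$
R_T(\beta/2)\,Z_F\,R_T(\mp\beta/2)\,Z_F
$$
equals $R_{T^{\rm o}}(\beta)$ for the upper sign and $R_{T^{\rm e}}(\beta)$ for the lower sign. For $T=V$ the length is 2, because $Z_F=D(\pi/2)$. Otherwise Eq. (7) turns the product into four $D$ gates and four rotations of $T$. The bound follows from $4(4^i-2)+4\le4^{i+1}-2$. ∎

### B. Cancelling the uniform coupling

Fix SK angles $(\boldsymbol\gamma,\boldsymbol\beta)$ of depth $p$ and an integer $b\ge1$. Put $\tau=2^{-b}$ and $n_0=(1-\tau)n$. Define the *chain* $T_0=V$, $T_{i+1}=T_i^{\rm o}$. The vertices of $T=T_b$ serve as helpers, and the SK circuit runs on $S=V\setminus T$.

For a basis state $z$ on $S$, the gate $D^{\rm cut}_T(\phi)$ acts on helper $h$ as $e^{-i\phi\ell_hZ}$, where
$$
\ell_h(z)=\sum_{j\in S}A_{hj}z_j .
$$
Conjugation by $R_T(\pi/4)$ turns $Z$ into $\pm Y$. Forty cut gates therefore apply $\Lambda(\phi\ell_h)$, or its inverse, to every helper at once, where
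$$
K(x)=e^{-ixZ}e^{-ixY}e^{ixZ}e^{ixY},\quad Q(x)=K(x)K(-x),\quad \Lambda(x)=Q(x/\sqrt2)^4\,Q(x)^{-1}. \tag{8}
$$
Appendix B shows that $\Lambda(x)|+\rangle\approx e^{4ix^2}|+\rangle$. The helpers return to their initial state and leave a phase on $S$.

Choose
$$
\theta_t=\frac{2\gamma_t}{\sqrt{n_0}},\qquad \Theta_t=\sum_{u\le t}\theta_u,\qquad \phi_t^2=\frac{|\gamma_t|}{2\tau n\sqrt{n_0}} .
$$
For $t=1,\dots,p$, the circuit performs two steps.

1. Apply $\Lambda(\phi_t\ell_h)$ to the helpers if $\gamma_t\ge0$, and its inverse if $\gamma_t<0$.
2. Apply $D^{\rm in}_T(-\Theta_t)R_S(\beta_t)D^{\rm in}_T(\Theta_t)$.

Step 2 equals $D_S(-\Theta_t)R_S(\beta_t)D_S(\Theta_t)$, so it does not disturb the helpers. The two steps contain 84 $D$ gates, each followed by rotations of $T$ and $V$. By Lemma 1, the total depth is at most $84\cdot4^bp$. No angle depends on the graph.

Let $c_{jk}$ be the number of common neighbors of $j,k\in S$ in $T$. Then $\sum_h\ell_h^2$ equals $2\sum_{j<k}c_{jk}z_jz_k$ plus a constant. Suppose step 1 is replaced by its ideal phase $\exp(\pm4i\phi_t^2\sum_h\ell_h^2)$. Induction on $t$ shows that the state after $t$ rounds is $D_S(-\Theta_t)\chi_t\otimes|+\rangle_T$, with
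$$
\chi_t=\prod_{u=1}^{t}R_S(\beta_u)\,e^{-i\gamma_u'H-i\gamma_uW}|+\rangle_S . \tag{9}
$$
Here $H$ is the SK energy of the $N=|S|$ spins in $S$, $\gamma'_u=\gamma_u\sqrt{N/n_0}$, and
$$
W=\sum_{j<k\in S}W_{jk}Z_jZ_k,\qquad W_{jk}=\frac1{\sqrt{n_0}}\Big(1-\frac{4c_{jk}}{\tau n}\Big). \tag{10}
$$
Since $c_{jk}\approx\tau n/4$, the uniform coupling has been reduced from order $n^{-1/2}$ to order $n^{-1}$ per pair. The remainder still has fluctuations of order one, so it cannot be dropped from the state vector. Appendices C and D prove that it leaves the limiting energy unchanged.

## IV. QAOA performance results

### A. Approximation ratio

Our first result transfers any SK circuit to almost all graphs.

**Theorem 1.** Fix SK angles of depth $p$ with value $v$, and fix $b\ge1$. The circuit of Sec. III B has depth at most $84\cdot4^bp$, and its angles depend only on $n$, $b$ and the SK angles. For every $\delta>0$ and almost all graphs, its output satisfies
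$$
\big\langle\,\big|s-(1-2^{-b})^{3/2}v\big|\,\big\rangle\le\delta . \tag{11}
$$

The proof is in Appendices A–E. Equation (11) controls both the mean cut and individual measurements. Together with Eq. (6), it gives the optimal coefficient.

**Theorem 2.** For every $\varepsilon>0$ there is a depth $p(\varepsilon)$, and for each $n$ a single list of angles of that depth, such that almost all graphs satisfy
$$
r\ge1-\frac{\varepsilon}{\sqrt n}.
$$
With probability $1-o(1)$, one measurement returns a cut with $C(z)\ge C_{\max}-\varepsilon n^{3/2}$.

*Proof.* By Eq. (6), we can choose the SK angles and $b$ so that $(1-2^{-b})^{3/2}v>P_*-\varepsilon/4$. Both claims follow from Eqs. (3), (5) and (11), with Markov's inequality for the second. ∎

The same argument shows that $s_{\max}\to P_*$. For the circuits of Theorem 1, it follows that
$$
\sqrt n\,(1-r)\to2\big[P_*-(1-2^{-b})^{3/2}v\big]
$$
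in probability over graphs. Their distribution of $r$ thus has width $o(n^{-1/2})$, an asymptotic counterpart of the narrowing observed in Ref. [2].

Theorem 1 also gives explicit bounds without Eq. (6). Reference [4] reports angles with $v=0.6466$ at $p=12$. Taking $b=7$ gives a limiting surplus of $0.639$, and hence $r\ge1-0.25/\sqrt n$ for almost all graphs. This surplus exceeds $2/\pi\approx0.6366$, the SK value quoted in Ref. [4] for spectral and semidefinite rounding. For comparison, a random cut has $r\approx1-1.53/\sqrt n$.

### B. Probability of the maximum cut

We next let the angles depend on the graph, as they do in the optimizations of Ref. [2].

**Theorem 3.** Almost all graphs have the following property. For every cut $z$ there are angles of depth $O(n\log^2n)$ that prepare exactly $(|z\rangle+|{-z}\rangle)/\sqrt2$. In particular, optimized QAOA has $r=P(C_{\max})=1$ at this depth.

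The proof is in Appendix F. The exponential decay of $P(C_{\max})$ seen at small depth therefore ends by nearly linear depth. The angles encode the target cut, so the theorem bounds the performance at optimal angles and does not provide a way to find them.

For the task of preparing every cut, this depth is optimal up to a factor $O(\log^3n)$. Suppose each of the $2^{n-1}$ cuts can be produced with probability at least $2/3$ at depth $p$. Rounding all angles to a grid of spacing $1/(100pn^2)$ moves the state by at most $1/50$, so each probability stays above $1/2$. Distinct cuts then need distinct grid points. Thus $(700pn^2)^{2p}\ge2^{n-1}$, which gives $p=\Omega(n/\log n)$.

### C. Optimized angles

At depth one, the SK model has optimal value $v=1/\sqrt{4e}$ [4]. This value does not carry over to the angle range $|\gamma|\le\pi/2$, which contains the pattern found in Ref. [2].

**Proposition 4.** For almost all graphs, every depth-one circuit with $|\gamma|\le\pi/2$ has $\langle C\rangle\le m/2+(1+o(1))n$.

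The proof is in Appendix G. Such circuits have $\langle s\rangle\le O(n^{-1/2})$, so to leading order they do no better than a random cut. Graph-independent angles do exist at greater depth, by Theorem 2. The ones we construct combine cost angles of orders $1$, $n^{-1/2}$ and $n^{-3/4}$.

## V. Conclusions

We have proved large-$n$ performance bounds for the graph ensemble studied numerically in Ref. [2]. At constant depth and with graph-independent angles, QAOA obtains an arbitrarily large fraction of the optimal surplus over a random cut on almost all graphs. At depth $O(n\log^2n)$, optimized QAOA is exact.

These results are asymptotic, and their constants are far beyond present hardware. Theorem 2 relies on the preprint [8], which gives no bound on the required depth. We claim no quantum speedup, since classical message passing also approaches the Parisi value under a standard hypothesis on the SK model [16]. It remains open whether smooth angle schedules attain Theorem 2, and whether sublinear depth suffices for an exact maximum cut.

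## Appendix: Proofs of the performance bounds

Implied constants may depend on the SK angles, on $b$, and on a tolerance $L$, but not on $n$.

### A. Distribution of the classes

In a connected graph, prescribed degree parities are realized by a subset of the edges exactly when they sum to zero. The number of such subsets does not depend on the parities, because the degree map is linear over $\mathbb F_2$.

Let $G[T]$ be uniform. Applying this fact to the complete graph on $T$ shows that $T^{\rm o}$ is uniform among subsets of even size.

Now condition on a split with both parts nonempty. Any choice of $G[T^{\rm o}]$ and $G[T^{\rm e}]$ prescribes parities for the edges between the parts. These parities sum to $|T^{\rm o}|\equiv0$, so every choice has the same number of completions. The two induced graphs are therefore independent and uniform. Given both, the edges between the parts are uniform subject to the prescribed parities.

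Two consequences follow by induction on the level.

- For fixed $b$, the chain satisfies
$$
\big||T_i|-2^{-i}n\big|\le L\sqrt n\quad\text{for all } i\le b \tag{A1}
$$
with probability $1-O(L^{-2})-o(1)$, by Chebyshev's inequality.
- With probability $1-o(1)$, every split up to level $\log_2\log_2n+4$ leaves at least a third of the class in each part, by Hoeffding's inequality. All these classes then have at least $\sqrt n$ vertices.

### B. The helper pulse

**Lemma 2.** Suppose $|x_h|\le x$ for all $h\in T$, with $x$ sufficiently small. Then
$$
\Big\|\bigotimes_{h\in T}\Lambda(x_h)^{\pm1}|+\rangle-e^{\pm4i\sum_hx_h^2}|+\rangle_T\Big\|=O(nx^6+\sqrt n\,x^5).
$$

*Proof.* The Baker–Campbell–Hausdorff formula gives
$$
\log K(x)=2ix^2X+x^3K_3+x^4K_4+O(x^5)
$$
for fixed matrices $K_3,K_4$. Hence $\log Q(x)=4ix^2X+2x^4K_4+O(x^5)$. The quartic terms cancel in Eq. (8), leaving $\log\Lambda(x)=4ix^2X+O(x^5)$.

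Write $\log\Lambda=i(a_XX+a_YY+a_ZZ)$. Since $X\Lambda(x)X=\Lambda(-x)$, the function $a_X$ is even. Thus $a_X=4x^2+O(x^6)$ and $a_Y,a_Z=O(x^5)$.

With $\rho^2=a_X^2+a_Y^2+a_Z^2$, we have
$$
\langle+|\Lambda|+\rangle=\cos\rho+ia_X\frac{\sin\rho}{\rho}=e^{ia_X}\big(1+O(x^{10})\big),
$$
because $\cos\rho$ and $\rho^{-1}\sin\rho$ are smooth functions of $\rho^2$. The product state is therefore within $O(\sqrt{nx^{10}})$ of $e^{i\sum_ha_X(x_h)}|+\rangle_T$. Replacing each $a_X(x_h)$ by $4x_h^2$ costs $O(nx^6)$. The inverse is treated identically. ∎

### C. The SK circuit with local insertions

Let $\boldsymbol\gamma'\to\boldsymbol\gamma$ as $N\to\infty$. For sets of spins $\omega=(\omega_1,\dots,\omega_p)$, define
$$
\psi_\omega=\prod_{t=1}^pe^{-i\beta_tB}Z_{\omega_t}e^{-i\gamma_t'H}|+\rangle^{\otimes N}.
$$

**Lemma 3.** For sign couplings and fixed $d$, we have $\mathbb E\|(H/N+v)\psi_\omega\|^2\to0$, uniformly over $\sum_t|\omega_t|\le d$.

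*Proof.* We allow sign or Gaussian couplings and any sequence of such $\omega$. We show that the first two moments of $H/N$ have limits that depend only on $(\boldsymbol\gamma,\boldsymbol\beta)$. Equation (4) then identifies the limits.

*Path sum.* Insert the computational basis at each cost layer and at the measurement. Each spin acquires a history $a=(a_1,\dots,a_p,a_0,a_{-p},\dots,a_{-1})$ with weight
$$
q_j(a)=u_j(a_1,\dots,a_p,a_0)\,\overline{u_j(a_{-1},\dots,a_{-p},a_0)},
$$
where
$$
u_j(x_1,\dots,x_{p+1})=2^{-1/2}\prod_{t=1}^p\langle x_{t+1}|e^{-i\beta_tX}Z^{\mathbf 1[j\in\omega_t]}|x_t\rangle .
$$
Unitarity gives $\sum_aq_j(a)=1$. It also shows that summing $q_j$ over all entries other than $a_{\pm1},\dots,a_{\pm t}$ gives zero unless $a_t=a_{-t}$.

For two histories put
$$
\Phi_t(a,a')=\sum_{u\le t}\gamma_u'(a_ua_u'-a_{-u}a_{-u}'),\qquad
f_t=\mathbb E\,e^{-iJ\Phi_t/\sqrt N}=1-\frac{\Phi_t^2}{2N}+O(N^{-2}),
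$$
where $J$ is a single coupling. For a function $g$ of the histories of a set $U$ of spins, define
$$
\mathcal L_t[g]=\sum_{a^1,\dots,a^N}g\,\prod_jq_j(a^j)\prod_{j<k}f_t(a^j,a^k).
$$

*Recursion.* Apart from $q_k$, the summand depends on a spin $k\notin U$ only through times up to $t$. Thus only histories with $a^k_t=a^k_{-t}$ contribute. For two such spins $\Phi_t=\Phi_{t-1}$, so $f_t$ may be replaced by $f_{t-1}$ on all pairs outside $U$.

Let $\rho_t=f_t/f_{t-1}$. For large $N$ we have $|\rho_t-1|\le\kappa/N$ with $\kappa$ constant. Put
$$
\rho_U=\prod_{j<k\in U}\rho_t(a^j,a^k),\qquad \eta_k=\prod_{j\in U}\rho_t(a^j,a^k)-1\quad(k\notin U).
$$
Expanding $\prod_{k\notin U}(1+\eta_k)$ gives the exact identity
$$
\mathcal L_t[g]=\sum_{U'\cap U=\varnothing}\mathcal L_{t-1}\Big[g\,\rho_U\prod_{k\in U'}\eta_k\Big]. \tag{C1}
$$
Since $|U|\le N$, we have $|\rho_U|\le e^{\kappa|U|}$ and $|\eta_k|\le\kappa e^\kappa|U|/N$.

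*Boundedness.* We claim that
$$
|\mathcal L_t[g]|\le b_t^{|U|}\|g\|_\infty \tag{C2}
$$
for all $U$, with constants $b_t$. For $t=0$ this holds with $b_0=2^{2p+1}$. If it holds at $t-1$, then Eq. (C1) gives
$$
|\mathcal L_t[g]|\le\|g\|_\infty(e^\kappa b_{t-1})^{|U|}\Big(1+\frac{b_{t-1}\kappa e^\kappa|U|}{N}\Big)^{N}.
$$
So we may take $b_t=e^\kappa b_{t-1}\exp(b_{t-1}\kappa e^\kappa)$.

*Convergence.* Let $U$ have fixed size and contain no spin with an insertion, and let $g_N\to g$. We claim that $\mathcal L_t[g_N]$ has a limit depending only on $g$, $t$ and $(\boldsymbol\gamma,\boldsymbol\beta)$. This is immediate for $t=0$.

In Eq. (C1), the terms with $|U'|=u$ sum to at most $O(c^u/u!)$ for a constant $c$, by Eq. (C2). We may therefore take the limit separately for each $u$. The sets $U'$ that contain a spin with an insertion contribute $O(1/N)$. The other $(1+o(1))N^u/u!$ terms are equal by symmetry. Moreover $\rho_U\to1$ and
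$$
N\eta_k=-\tfrac12\sum_{j\in U}(\Phi_t^2-\Phi_{t-1}^2)(a^j,a^k)+O(1/N)
$$
for either coupling law. The claim at $t-1$ now gives the claim at $t$.

*Moments.* For either law,
$$
\mathbb E[Je^{-iJ\Phi_p/\sqrt N}]=N^{-1/2}f_p\,\big(-i\Phi_p+O(1/N)\big).
$$
For a pair $e=\{j,k\}$, let $g_e=a_0^ja_0^k\,(-i\Phi_p(a^j,a^k)+O(1/N))$ be the resulting factor. Then
$$
\mathbb E\langle H/N\rangle=\frac1{N^2}\sum_e\mathcal L_p[g_e],\qquad
\mathbb E\langle(H/N)^2\rangle=\frac1{N^4}\sum_{e\ne e'}\mathcal L_p[g_eg_{e'}]+O(1/N).
$$
By Eq. (C2), pairs that overlap or meet an insertion contribute $O(1/N)$. The remaining terms have the limits just established. ∎

### D. Stability under the remaining coupling

**Lemma 4.** Let $\chi=\chi_p$ be as in Eq. (9), with independent sign couplings in $H$ and $\boldsymbol\gamma'\to\boldsymbol\gamma$. Let $W$ be any fixed quadratic form with $\sum_{j<k}W_{jk}^2\le L$. Probabilities refer to both the couplings and a measurement of $\chi$. The following hold uniformly in $W$.

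(i) For every $\delta>0$, $\Pr(|H/N+v|>\delta)\to0$.

(ii) There are constants $c_1,c_2>0$ such that $\Pr(|\ell(z)|>y\sqrt N)\le c_1e^{-c_2y}$ for all $y>0$ and every fixed linear form $\ell$ with coefficients in $[-1,1]$.

*Proof.* Write $\|\cdot\|_2^2=\mathbb E\|\cdot\|^2$. For $\lambda\in\mathbb C^p$, let $\chi(\lambda)$ be the vector obtained by replacing $\gamma_tW$ with $\lambda_tW$. We prove the bounds for small $\lambda$ and then continue them to $\lambda=\boldsymbol\gamma$.

*A majorant.* For uniform $\xi\in\{\pm1\}^N$, define
$$
W^+(\xi)=\sum_{j<k}|W_{jk}|\xi_j\xi_k,\qquad \ell^+(\xi)=N^{-1/2}\sum_j|\ell_j|\xi_j .
$$
Hypercontractivity gives $(\mathbb E|W^+|^q)^{1/q}\le(q-1)\sqrt L$ for $q\ge2$ [17]. Also $\mathbb E e^{4\ell^+}\le e^8$. By the Cauchy–Schwarz inequality, there are constants $c,B_0>0$ such that
$$
\mathbb E_\xi\exp(4pc\,W^++2\ell^+)\le B_0^2 \tag{D1}
$$
for every allowed $\ell$, including $\ell=0$.

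*Orthogonality.* Expand each $e^{-i\lambda_tW}$ in its Taylor series and multiply out. This writes $\chi(\lambda)$ as a sum of multiples of the vectors $\psi_\omega$. Group the terms by the symmetric difference $\sigma=\omega_1\triangle\cdots\triangle\omega_p$.

The map $J_{jk}\mapsto\xi_j\xi_kJ_{jk}$ preserves the law of the couplings. With $X_\xi=\prod_{j:\,\xi_j=-1}X_j$, it sends
$$
H\mapsto X_\xi HX_\xi,\qquad \psi_\omega\mapsto\Big(\prod_{j\in\sigma}\xi_j\Big)X_\xi\psi_\omega .
$$
Let $\Pi$ be the identity or a spectral projector of $H$. Averaging over $\xi$ shows that vectors $\Pi\psi_\omega$ from different groups are orthogonal with respect to $\|\cdot\|_2$.

For $|\lambda_t|\le2c$, the absolute coefficients in group $\sigma$ sum to at most the coefficient of $\prod_{j\in\sigma}\xi_j$ in $\exp(2pcW^+)$. Parseval's identity and Eq. (D1) therefore bound any subcollection of terms by
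$$
\Big\|\Pi\sum(\text{terms})\Big\|_2\le B_0\max\|\Pi\psi_\omega\|_2, \tag{D2}
$$
where the maximum is over that subcollection. In particular, $\|\chi(\lambda)\|_2\le B_0$.

*Small $\lambda$.* Let $|\lambda_t|\le c$ for all $t$. For (i), let $\Pi$ project onto $|H/N+v|>\delta$. Terms of total Taylor order at most $q$ have $\sum_t|\omega_t|\le2q$, so they contribute $o(1)$ by Lemma 3 and Eq. (D2). Higher orders contribute at most $2^{-q}B_0$, by comparison with radius $2c$. Since $q$ is arbitrary, $\|\Pi\chi(\lambda)\|_2\to0$ uniformly.

For (ii), expand $e^{\pm\ell/\sqrt N}$ as one further insertion at the end of the circuit. The same orthogonality and Eq. (D1) give $\|e^{\pm\ell/\sqrt N}\chi(\lambda)\|_2\le B_0$. The projector $\Pi$ onto $|\ell|>y\sqrt N$ therefore satisfies $\|\Pi\chi(\lambda)\|_2\le2B_0e^{-y}$.

*Continuation.* Suppose a vector-valued analytic function has norm at most $B_0$ on the strip $|\operatorname{Im}\lambda|<2c$, and at most $\epsilon\le B_0$ on the disc $|\lambda|\le c$. Map the strip to the unit disc by $\tanh(\pi\lambda/8c)$ and apply Hadamard's three-circles theorem. At each $\gamma_t$ the norm is then at most $B_0^{1-\alpha}\epsilon^\alpha$, for some $\alpha>0$ depending only on $c$ and $\boldsymbol\gamma$.

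Apply this to $\Pi\chi(\lambda)$ one variable at a time, in the order $\lambda_p,\dots,\lambda_1$. When $\lambda_t$ is treated, the earlier variables lie in their discs and the later ones are real. The later layers and the real part of $\lambda_t$ act unitarily, so
$$
\|\Pi\chi(\lambda)\|_2\le\|\chi(\lambda_1,\dots,\lambda_{t-1},i\operatorname{Im}\lambda_t,0,\dots,0)\|_2\le B_0
$$
throughout the strip. A bound $\epsilon$ for small $\lambda$ thus becomes $\|\Pi\chi\|_2\le B_0^{1-\alpha^p}\epsilon^{\alpha^p}$. This proves (i) and (ii). ∎

### E. Proof of Theorem 1

Fix $L$ and a possible chain satisfying Eq. (A1), and let $T=T_b$. For *any* graph $G$, let $\Psi_T$ be the output of the steps in Sec. III B with rotations applied to this fixed set $T$. If $G$ has the chosen chain, then $\Psi_T$ is the actual QAOA state. Put $v'=(1-\tau)^{3/2}v$ and
$$
\Delta(G)=\Big\langle\Psi_T\Big|\Big(\frac{H_V}{n}+v'\Big)^2+\frac{M^2}{n^{3/2}}\Big|\Psi_T\Big\rangle .
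$$
We first show that $\mathbb E\Delta\to0$ for a uniform graph, and then condition on the chain. All estimates are uniform over the chains satisfying Eq. (A1).

*The remaining coupling is bounded.* Let $\tilde J$ be the $T\times S$ block of $J$. Except with probability $e^{-\Omega(n)}$, both $\|J\|$ and $\|\tilde J\|$ are $O(\sqrt n)$ [18]. The exceptional events are negligible because $\Delta$ is polynomially bounded.

Condition on $\tilde J$ with $\|\tilde J\|=O(\sqrt n)$. The couplings within $S$ remain independent signs. With $u=\tilde J^{\mathsf T}\mathbf 1$, we have
$$
4c_{jk}-\tau n=(|T|-\tau n)+u_j+u_k+(\tilde J^{\mathsf T}\tilde J)_{jk}.
$$
Here $\|u\|^2=O(n^2)$ and $\|\tilde J^{\mathsf T}\tilde J\|_F^2\le n\|\tilde J\|^4=O(n^3)$. The squares of the left side therefore sum to $O(n^3)$. By Eq. (10), $\sum W_{jk}^2=O(1)$, so Lemma 4 applies to every $\chi_t$.

*The helper pulses are accurate.* Apply Lemma 4(ii) with $y=n^{1/60}$ and take a union bound over the helpers. In each $\chi_t$, and in the initial state, all $|\ell_h|$ are at most $n^{31/60}$ except with superpolynomially small probability. Since $\phi_t=O(n^{-3/4})$, Lemma 2 applies with $x=O(n^{-7/30})$ and gives error $O(n^{-2/5})$.

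Replace the $p$ helper pulses by their ideal phases one at a time, evaluating each error on the ideal state. Up to a global phase,
$$
\|\Psi_T-\Xi\|_2=O(n^{-2/5}),\qquad \Xi=D_S(-\Theta_p)\chi_p\otimes|+\rangle_T. \tag{E1}
$$

*The cut has the claimed value.* Lemma 4(ii) gives $\|M\Xi\|_2=O(\sqrt n)$. Since $\|M\|=n$, Eq. (E1) yields
$$
\mathbb E\langle\Psi_T|M^2|\Psi_T\rangle=O(n^{6/5})=o(n^{3/2}).
$$

Next write
$$
\frac{H_V}{n}=\Big(\frac Nn\Big)^{3/2}\frac HN+\frac{H'}{n^{3/2}},
$$
where $H'$ is the sum of $J_{jk}z_jz_k$ over pairs that meet $T$. In $\Xi$ the helper bits are uniform and independent of the other bits. Hence $\langle H'^2\rangle\le n\|\tilde J\|^2+n^2=O(n^2)$.

By Lemma 4(i) and Eq. (E1), $H_V/n\to-v'$ in probability in the state $\Psi_T$. It is also bounded when $\|J\|=O(\sqrt n)$. Thus $\mathbb E\Delta\to0$.

*Conditioning on the chain.* The event $\mathcal E$ that $G$ has the chosen chain is a system of at most $bn$ linear equations over $\mathbb F_2$. They prescribe the parity of the degree of each $j\in T_i$ within $T_i$, for $i<b$.

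Let $\mathcal D$ be the span over $\mathbb F_2$ of the sets of pairs appearing in these equations. Then $|\mathcal D|\le2^{bn}$. Expanding the indicator of $\mathcal E$ in characters gives
$$
\mathbb E[\Delta\mid\mathcal E]=\mathbb E\Delta+\sum_{\varnothing\ne\Omega\in\mathcal D}\pm\,\mathbb E\Big[\Delta\prod_{e\in\Omega}J_e\Big]. \tag{E2}
$$

Each $\Omega\in\mathcal D$ is a sum modulo two of cuts of the complete graphs on $T_0,\dots,T_{b-1}$. Let $i$ be the first index whose cut is nontrivial, and choose $u,u'\in T_i$ on opposite sides. For every other $j\in T_i\setminus T_{i+1}$, exactly one of the pairs $ju,ju'$ crosses this cut. Later cuts do not involve $j$. Therefore, for large $n$,
$$
|\Omega|\ge|T_i\setminus T_{i+1}|-2\ge\tau n/2 .
$$

With $T$ fixed, the circuit has $84p$ gates $D$, all with angles $O(n^{-1/2})$. Inserting the computational basis at these gates writes $\Delta$ as a sum of $e^{O(n)}$ terms with polynomially bounded coefficients. Each term is a product of at most two couplings with $\prod_ee^{i\varphi_eJ_e}$, where $|\varphi_e|\le c/\sqrt n$ for a constant $c$.

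Since $\mathbb E[J_ee^{i\varphi_eJ_e}]=i\sin\varphi_e$, the sum in Eq. (E2) is bounded in absolute value by
$$
e^{O(n)}\,(c/\sqrt n)^{\tau n/2-2}\to0 .
$$
Hence $\mathbb E[\Delta\mid\mathcal E]\to0$.

Finally, Eq. (2) gives $\langle|s-v'|\rangle\le\sqrt\Delta+\Delta/2+1/(2\sqrt n)$. By Markov's inequality and Appendix A, Eq. (11) fails with probability at most $O(L^{-2})+o(1)$. Since $L$ is arbitrary, the theorem follows. ∎

### F. Proof of Theorem 3

Choose $b$ with $6\log_2n\le2^b<12\log_2n$. By Appendix A, we may assume that all classes up to level $b$ have at least three vertices.

*Parities distinguish all vertices.* For a class $T$ of level $b$, we have $D_T^{\rm cut}(\pi/2)=Z_{F_T}$. Here $F_T$ consists of the vertices with an odd number of neighbors across the cut $(T,V\setminus T)$. By Lemma 1 and Eq. (7), this gate has length at most $2\cdot4^b$. We also have $Z_{V^{\rm o}}=D(\pi/2)$.

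We claim that the sets $F_T$ and $V^{\rm o}$ separate every two vertices. It suffices to consider $u,u'$ on the same side of the first split, say in $V^{\rm e}$. Condition on this split and its two induced graphs, which determine all the classes.

Deleting $u,u'$ leaves the complete bipartite graph between the sides connected. By the counting fact in Appendix A, their neighborhoods in $V^{\rm o}$ are independent and uniform subject to their total parities. Their parities into all $2^{b-1}$ classes within $V^{\rm o}$ therefore agree with probability at most $2^{1-2^{b-1}}\le2n^{-3}$. A union bound proves the claim with probability $1-o(1)$.

*Individual rotations.* For a set $F$, let $\xi^F$ be the sign vector equal to $-1$ exactly on $F$. Then
$$
Z_Fe^{-i\beta B}Z_F=\exp\Big(-i\beta\sum_j\xi^F_jX_j\Big). \tag{F1}
$$
Call the sign vectors of the sets $F_T$ and $V^{\rm o}$ *generators*. Their entrywise products span $\mathbb R^V$, because $\prod_F(1+\xi^F_u\xi^F)/2$, taken over the generators, is the indicator of $u$.

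Build a basis starting from the all-ones vector. If the current span is not all of $\mathbb R^V$, some generator times some chosen vector lies outside it. Otherwise the span would contain every product of generators. Add such a vector and repeat.

The $n$ basis vectors form a tree whose edges are generators. Traverse the tree and return to its root in $2(n-1)$ steps, applying the corresponding $Z_F$ at each step and one mixer at each new node. By Eq. (F1), suitable mixer angles give any product $\prod_je^{-i\beta_jX_j}$. Its length is at most $4n\cdot4^b$.

*Preparing the cut.* Fix a vertex $o$, and assume $z_o=+1$ without loss of generality. Let $U$ consist of $o$ and its neighbors. With probability $1-o(1)$, every $w\notin U$ has $d_w\in[n/8,3n/8]$ neighbors in $U$.

Every step below commutes with $Z_o$ and $X_V$. It therefore suffices to follow the branch $Z_o=+1$, which remains a product state.

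1. Apply $D^{\rm cut}_{\{o\}}(\pi/4)$. The Bloch vector of each neighbor of $o$ moves from $+x$ to $+y$. Individual $X$ rotations then move it to $+z$.
2. Apply $D^{\rm cut}_U(\pi/n)$. Each $w\notin U$ rotates about $z$ by $\alpha_w=2\pi d_w/n\in[\pi/4,3\pi/4]$.
3. Rotate each such $w$ about $x$ by an angle $\vartheta_w$ with $\cos\vartheta_w=\cot^2\alpha_w$, and apply $D^{\rm cut}_U(\pi/n)$ again. Its $x$ component is now $\cos^2\alpha_w-\sin^2\alpha_w\cos\vartheta_w=0$.
4. All Bloch vectors now lie in the $yz$ plane. Use individual $X$ rotations to move each $j\ne o$ to $|z_j\rangle$.

The output is $(|z\rangle+|{-z}\rangle)/\sqrt2$. By Eq. (7), the circuit has six $D$ gates, each followed by one product of individual rotations. Its depth is at most $6(1+4n\cdot4^b)=O(n\log^2n)$. ∎

### G. Proof of Proposition 4

Consider an edge that lies in $f$ triangles and whose endpoints have degrees $d+1$ and $e+1$. With $c=\cos\gamma$, its depth-one contribution to $\langle C\rangle-m/2$ is [19]
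$$
\tfrac14\sin4\beta\,\sin\gamma\,(c^d+c^e)-\tfrac14\sin^22\beta\;c^{d+e-2f}(1-\cos^f2\gamma).
$$
For almost all graphs, every edge has $d,e=(1+o(1))n/2$ and $f=(1+o(1))n/4$. In particular, $|d-e|\le f$ and $f\ge4$.

Put $y=\sin^2\gamma$. By continuity we may assume $0<y<1$, so that $c>0$. Use $|\sin4\beta|\le2|\sin2\beta|$ and maximize the resulting quadratic in $|\sin2\beta|$. The contribution is at most
$$
\frac{y\,c^{2f-|d-e|}}{1-\cos^f2\gamma}\le\frac{y(1-y)^{f/2}}{1-(1-2y)^f}.
$$

For $y\le1/2$, the denominator is at least
$$
1-(1-y)^f=y\sum_{j=0}^{f-1}(1-y)^j\ge fy(1-y)^{(f-1)/2},
$$
by the arithmetic–geometric mean inequality. The ratio is then at most $1/f$. For $y>1/2$, the denominator is at least $2(1-y)$, and the ratio is at most $2^{-f/2}\le1/f$.

Summing over $m=(1+o(1))n^2/4$ edges gives the bound. ∎
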